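\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\D}{\slashed{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\,\mathrm{d}\mathrm{vol}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The range of Dirac eigenvalue comparison]{The range of Dirac eigenvalue comparison in the round conformal class}
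\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Dirac eigenvalues of conformal metrics on~$\sph^n$,~$n\ge3$, with the round ones.
The bound~$R_g\le n(n-1)$ alone controls the first~$2^{\lfloor n/2\rfloor}$ eigenvalues of each sign in every dimension, with rigidity.
This answers a question of Qiu, Shi and Wu, and it extends to every conformal class with a real Killing spinor.
At each higher spectral level the comparison is false, although the optimal constant is finite and tends to one.
Ricci bounds also fail, at all high levels.
On the other hand, a one-sided bound for the Schouten tensor gives the comparison at every index and in both directions.
A one-sided bound for the sectional curvature gives it at any prescribed index, provided the metric is sufficiently pinched.
\end{abstract}
\maketitle

\section{Introduction}

The classical estimates of Friedrich~\cite{Friedrich1980} and Hijazi~\cite{Hijazi} bound the smallest Dirac eigenvalue of a closed spin manifold in terms of scalar curvature, and both are sharp on the round sphere.
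Sharp comparisons for the higher eigenvalues are much more recent.
Lin--Wang--Xu~\cite{LWX} proved that~$K_g\ge1$ on the two-sphere forces every Laplace eigenvalue to be at least its round value, and Ding--Ge--Li~\cite{DGL} proved the reverse inequality for~$K_g\le1$.
Both papers also treat rotationally symmetric metrics in higher dimensions.
Without symmetry, a lower Ricci bound does not imply the comparison for the Laplacian, by examples of Aryan~\cite{Aryan} for~$n\ge4$ and of Lin--Wang--Xu for~$n=3$.

Qiu--Shi--Wu~\cite[Theorem~2]{QSW} established both comparisons on the two-sphere for the Dirac operator.
This paper is about the extent to which their theorem survives in the conformal class of the unit round metric~$g_0$ on~$\sph^n$,~$n\ge3$.
List the Dirac eigenvalues with complex multiplicity as
\[
 \cdots\le\lambda_{-2}(g)\le\lambda_{-1}(g)<0<\lambda_1(g)\le\lambda_2(g)\le\cdots .
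\]
Put~$N=2^{\lfloor n/2\rfloor}$,~$k_{-1}=0$ and~$k_\ell=N\binom{n+\ell}{\ell}$.
The round spectrum~\cite{Baer1996} is
\begin{equation}\label{eq:levels}
 |\lambda_k(g_0)|=\frac n2+\ell\qquad\text{for }k_{\ell-1}<|k|\le k_\ell,\quad \ell=0,1,2,\dots,
\end{equation}
and we call this block of indices the \emph{level}~$\ell$.

For~$g\in[g_0]$ with~$0\le R_g\le n(n-1)$, it is shown in~\cite[Theorem~4]{QSW} that~$|\lambda_k(g)|\le n/2$ on the first level~$0<|k|\le N$.
If~$n\not\equiv3\pmod4$, the spectrum is symmetric and the hypothesis~$R_g\ge0$ is not needed there.
Whether it is needed for~$n\equiv3\pmod4$ is left open in~\cite{QSW}.
It is not.

\begin{theorem}\label{thm:A}
Let~$n\ge3$, and let~$g\in[g_0]$ satisfy~$R_g\le n(n-1)$.
Then
\[
 |\lambda_k(g)|\le\frac n2=|\lambda_k(g_0)|,\qquad 0<|k|\le N.
\]
All these inequalities are strict unless~$(\sph^n,g)$ is isometric to the unit sphere.
\end{theorem}

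This is a special case of Theorem~\ref{thm:first}, which holds in every conformal class containing a metric with a real Killing spinor.
The trial spinors of~\cite{QSW} are~$(\D_g\pm n/2)\psi$, where~$\psi$ is a twistor spinor.
We apply~$\D_g^{-1}$ to them.
On twistor spinors this inverse is expressed through the inverse of the conformal Laplacian, whose positivity takes the place of~$R_g\ge0$.

In view of the two-dimensional theorem, one would like the same inequality at every index.
By~\cite[Proposition~4.3]{QSW} it does hold beyond a threshold that depends on~$g$.
The question is thus whether the constants
\[
 \Theta_k=\sup\left\{\frac{|\lambda_k(g)|}{|\lambda_k(g_0)|}:\ g\in[g_0],\ R_g\le n(n-1)\right\}\in[1,\infty]
\]
are all equal to one.
The answer is negative at every level after the first, and positive in the limit.

\begin{theorem}\label{thm:B}
Let~$n\ge3$.
\begin{enumerate}
\item For every~$\ell\ge1$ we have~$\Theta_{\pm k_\ell}>1$. The comparison at these indices is violated by metrics arbitrarily~$C^\infty$-close to~$g_0$, which for large~$\ell$ can be chosen with~$\Ric_g<(n-1)g$.
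\item Every~$\Theta_k$ is finite, and~$\Theta_k\to1$ as~$|k|\to\infty$.
\end{enumerate}
\end{theorem}

Part~(1) is contained in Theorems~\ref{thm:scalar-fails} and~\ref{thm:ricci-fails}, which also disprove the opposite comparison under lower curvature bounds.
Part~(2) is Theorem~\ref{thm:uniform}.
The volume estimate used in~\cite{QSW} would not give it, because at fixed volume the first Dirac eigenvalue is unbounded in a conformal class~\cite{AJ}.

A comparison at all indices therefore requires more than a Ricci bound.
It holds under a bound for the Schouten tensor
\[
 P_g=\frac1{n-2}\left(\Ric_g-\frac{R_g}{2(n-1)}\,g\right),\qquad P_{g_0}=\tfrac12g_0.
\]

\begin{theorem}\label{thm:C}
Let~$n\ge3$ and~$g\in[g_0]$.
For all~$k\ne0$,
\begin{align*}
 P_g\le\tfrac12g&\quad\Longrightarrow\quad|\lambda_k(g)|\le|\lambda_k(g_0)|,\\
 P_g\ge\tfrac12g&\quad\Longrightarrow\quad|\lambda_k(g)|\ge|\lambda_k(g_0)|.
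\end{align*}
All these inequalities are strict unless~$(\sph^n,g)$ is isometric to the unit sphere.
\end{theorem}

The reason is elementary.
As noted in~\cite{QSW}, M\"obius transformations prevent a curvature bound from ordering~$g$ and~$g_0$ pointwise.
A Schouten bound, however, orders~$g$ and a suitable M\"obius image of~$g_0$.

Sectional curvature bounds lie between Ricci bounds and Schouten bounds.
Under~$0\le\sec_g\le1$, the indices between the first level and the asymptotic range are left undecided in~\cite[Section~4.2]{QSW}.
We obtain each of them under a pinching condition.
In particular, at a fixed index no counterexample like those of Theorem~\ref{thm:B} exists for sectional curvature.

\begin{theorem}\label{thm:D}
For every~$n\ge3$ and~$L\ge1$ there is~$\delta>0$ such that, for~$g\in[g_0]$ and~$0<|k|\le L$,
\begin{align*}
 1-\delta\le\sec_g\le1&\quad\Longrightarrow\quad|\lambda_k(g)|\le|\lambda_k(g_0)|,\\
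 1\le\sec_g\le1+\delta&\quad\Longrightarrow\quad|\lambda_k(g)|\ge|\lambda_k(g_0)|.
\end{align*}
All these inequalities are strict unless~$(\sph^n,g)$ is isometric to the unit sphere.
\end{theorem}

The proof uses an infinitesimal analogue of the ladder of~\cite{LWX}, with trace-free symmetric tensors in place of holomorphic line bundles.
We have not been able to remove the pinching, or to make~$\delta$ independent of~$L$.
Under~$0\le\sec_g\le1$ alone we obtain the comparison at all indices only up to a factor~$\sqrt2$; see Corollary~\ref{cor:pinching}.
We also do not determine which individual indices inside a level~$\ell\ge1$ satisfy~$\Theta_k=1$.

Part~\ref{part:scalar} deals with scalar curvature: the first level in Section~\ref{sec:first}, the counterexamples in Section~\ref{sec:failure}, and the uniform asymptotic bound in Section~\ref{sec:uniform}.
Part~\ref{part:stronger} proves Theorem~\ref{thm:C} in Section~\ref{sec:schouten} and Theorem~\ref{thm:D} in Section~\ref{sec:sectional}.

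\subsection*{Conventions}
Manifolds are closed and connected, of dimension~$n\ge3$, and metrics are smooth.
We put~$c=n/2$ and~$\Delta=-\diverg\grad$.
Clifford multiplication~$\gamma(X)$ is skew-Hermitian, with~$\gamma(X)^2=-|X|^2$.
Replacing~$\gamma$ by~$-\gamma$ turns~$\D$ into~$-\D$ and preserves every formula we use, so proofs are written for positive eigenvalues only.
On the sphere, operators, norms and integrals without a subscript refer to~$g_0$, and~$v_0=\vol(\sph^n,g_0)$.
The space of real spherical harmonics of degree~$\ell$ is~$\mathcal H_\ell$, and its eigenvalue is~$\mu_\ell=\ell(\ell+n-1)$.

\part{Comparison under a scalar curvature bound}\label{part:scalar}

\section{Comparison at the first spectral level}\label{sec:first}

\subsection{Conformal formulas}
Let~$g=e^{2u}h$ on a spin manifold~$M$, and let~$\beta$ be the natural isometry between the two spinor bundles.
We have~\cite{Hitchin}
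\begin{equation}\label{eq:covariance}
 \D_g\bigl(e^{-(n-1)u/2}\beta\phi\bigr)=e^{-(n+1)u/2}\beta\,\D_h\phi.
\end{equation}
Thus~$\D_g$ is unitarily equivalent to~$e^{-u/2}\D_he^{-u/2}$, and its eigenvalue equation can be written as~$\D_h\psi=\lambda e^u\psi$.
We will use the following monotonicity, due to Qiu--Wu~\cite{QW}; see~\cite[Proposition~2.2]{QSW}.

\begin{prop}\label{prop:order}
If~$g_1\ge g_2$ are distinct conformal metrics, then~$|\lambda_k(g_1)|<|\lambda_k(g_2)|$ for all~$k\ne0$.
\end{prop}

For~$g=e^{2u}g_0$ on the sphere, set
\[
 G=\tfrac12g-P_g,\qquad A(u)=\nabla^2u+ug_0,
\]
so that~$\tr A(u)=(n-\Delta)u$.
The transformation law of the Schouten tensor is
\begin{equation}\label{eq:G}
 G=A(u)-du\otimes du+\tfrac12\bigl(|du|^2+e^{2u}-1-2u\bigr)g_0.
\end{equation}
Since~$g$ is conformally flat, for~$g$-orthonormal vectors~$X,Y$ we have
\begin{equation}\label{eq:curvatures}
\begin{gathered}
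 \sec_g(X,Y)=1-G(X,X)-G(Y,Y),\\
 \Ric_g=(n-1)g-(n-2)G-(\tr_gG)g,\qquad R_g=n(n-1)-2(n-1)\tr_gG.
\end{gathered}
\end{equation}

\subsection{The inverse Dirac operator on twistor spinors}
A twistor spinor on~$(M,g)$ is a solution of~$\nabla_X\psi=-\frac1n\gamma(X)\D_g\psi$.
It satisfies~\cite{Friedrich1990}
\begin{equation}\label{eq:square}
 \D_g^2\psi=V\psi,\qquad V=\frac{nR_g}{4(n-1)}.
\end{equation}
The conformal Laplacian is~$Y_g=\Delta_g+\frac{n-2}nV$.
The next identity is the spin-raising formula of twistor theory, which is normally applied to solutions of~$Y_gf=0$; see~\cite{PR,Ertem}.

\begin{lemma}\label{lem:raising}
For a twistor spinor~$\psi$ and a smooth real function~$f$,
\[
 \D_g\Bigl(\gamma(\grad f)\psi+\frac{n-2}nf\D_g\psi\Bigr)=(Y_gf)\psi.
\]
\end{lemma}

\begin{proof}
The Clifford relations and the twistor equation give
\begin{equation}\label{eq:gradient}
 \D_g\bigl(\gamma(\grad f)\psi\bigr)
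 =(\Delta_gf)\psi-\gamma(\grad f)\D_g\psi-2\nabla_{\grad f}\psi
 =(\Delta_gf)\psi-\frac{n-2}n\gamma(\grad f)\D_g\psi.
\end{equation}
Add~$\frac{n-2}n$ times the identity~$\D_g(f\D_g\psi)=\gamma(\grad f)\D_g\psi+fV\psi$.
\end{proof}

\begin{thm}\label{thm:first}
Let~$(M^n,h)$ be a closed spin manifold,~$n\ge3$, and let~$s\in\{1,-1\}$.
Suppose that the space~$\mathscr K_s$ of solutions of~$\nabla_X\phi=-\frac s2\gamma(X)\phi$ has complex dimension~$N_s\ge1$.
If~$g\in[h]$ and~$R_g\le n(n-1)$, then
\[
 |\lambda_{sk}(g)|\le\frac n2=|\lambda_{sk}(h)|,\qquad 1\le k\le N_s.
\]
Equality holds for one such~$k$ if and only if either~$g=h$, or~$(M,h)$ is the unit sphere and~$g$ is a M\"obius image of~$h$.
\end{thm}

On the sphere~$N_1=N_{-1}=N$, so this contains Theorem~\ref{thm:A}.

\begin{proof}
We may take~$s=1$.
The metric~$h$ is Einstein with~$R_h=n(n-1)$, and~$\D_h=c$ on~$\mathscr K_1$.
By Friedrich's inequality~\cite{Friedrich1980},~$\D_h$ has no eigenvalue in~$(-c,c)$.
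Hence~$\lambda_k(h)=c$ for~$1\le k\le N_1$, and~$\D_g$ is invertible by~\eqref{eq:covariance}.

Write~$g=e^{2u}h$.
A spinor~$\phi\in\mathscr K_1$ has constant length, and~$\psi=e^{u/2}\beta\phi$ is a twistor spinor for~$g$~\cite{Friedrich1990}.
Formula~\eqref{eq:covariance}, applied to~$e^{nu/2}\phi$, gives~$\D_g\psi=ce^{-u/2}\beta(\phi+\gamma(\grad_hu)\phi)$.
Therefore, as in~\cite{QSW},
\begin{equation}\label{eq:pointwise}
 |\psi|^2=e^u|\phi|^2,\qquad\re\langle\D_g\psi,\psi\rangle=c|\phi|^2.
\end{equation}

Since~$Y_h=\Delta_h+n(n-2)/4$, the maximum principle and the conformal covariance of~$Y$ show that
\[
 f=e^{-(n-2)u/2}\,Y_h^{-1}\bigl(e^{(n+2)u/2}\bigr)
\]
is a positive solution of~$Y_gf=1$.
By Lemma~\ref{lem:raising},
\[
 \D_g^{-1}\psi=\gamma(\grad_gf)\psi+\frac{n-2}nf\D_g\psi.
\]
Our trial spinor is
\[
 \eta=\psi+c\,\D_g^{-1}\psi.
\]
As~$\re\langle\gamma(X)\psi,\psi\rangle=0$, we get from~\eqref{eq:pointwise} the pointwise identity
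\begin{equation}\label{eq:positive-pairing}
 \re\langle\eta,\psi\rangle=\Bigl(e^u+\frac{n(n-2)}4f\Bigr)|\phi|^2 .
\end{equation}
In particular, the complex linear map~$\phi\mapsto\eta$ is injective.
By~\eqref{eq:square},
\[
 (\D_g^2-c\D_g)\eta=(\D_g-c)(\D_g+c)\psi=(V-c^2)\psi.
\]
The curvature hypothesis says that~$V\le c^2$, so
\begin{equation}\label{eq:defect}
 \int_M\langle(\D_g^2-c\D_g)\eta,\eta\rangle\dv_g
 =|\phi|^2\int_M(V-c^2)\Bigl(e^u+\frac{n(n-2)}4f\Bigr)\dv_g\le0.
\end{equation}
By min--max, at least~$N_1$ eigenvalues of~$\D_g$ satisfy~$\lambda^2-c\lambda\le0$.
They are nonzero, so they lie in~$(0,c]$.

If~$R_g\not\equiv n(n-1)$, then~\eqref{eq:defect} is strict for every~$\phi\ne0$, and at least~$N_1$ eigenvalues lie in~$(0,c)$.
If~$R_g\equiv n(n-1)$, we use Obata's theorem~\cite{Obata}: a metric of constant scalar curvature conformal to an Einstein metric is homothetic to it, up to a M\"obius transformation in the case of the round sphere.
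This gives the stated alternatives, and in both of them equality holds.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:first} applies to simply connected Sasaki--Einstein manifolds and to nearly parallel~$G_2$-manifolds.
In dimensions~$n\equiv3\pmod4$ the nonround simply connected examples carry Killing spinors of one sign only~\cite{Baer1993}, and the theorem places the small eigenvalues on that side of zero.
\end{rmk}

\section{Failure of comparison at the higher levels}\label{sec:failure}

The counterexamples have the form~$g_t=e^{2tu}g_0$ with~$|t|$ small.
Perturbations of the round metric were used for the Laplacian in~\cite{Aryan,LWX}.
By~\eqref{eq:G}, the tensor~$G$ of~$g_t$ is~$tA(u)+O(t^2)$.
Let~$E_\ell$ be the eigenspace of~$\D=\D_{g_0}$ for the eigenvalue~$c+\ell$.

\begin{lemma}\label{lem:variation}
For~$f\in\mathcal H_\ell$ put~$d_f=|df|^2+(\ell+n-1)^2f^2$.
If~$\int u\,d_f<0$ for some~$f$, then for all small~$t>0$,
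\begin{equation}\label{eq:violation}
 |\lambda_{\pm k_\ell}(g_t)|>c+\ell,\qquad|\lambda_{\pm(k_{\ell-1}+1)}(g_{-t})|<c+\ell.
\end{equation}
\end{lemma}

\begin{proof}
Take~$\phi\in\mathscr K_1$ of length one and put~$\psi=\gamma(\grad f)\phi+(\ell+n-1)f\phi$.
By~\eqref{eq:gradient} we have~$\psi\in E_\ell$, and~$|\psi|^2=d_f$.
The analytic family~$e^{-tu/2}\D e^{-tu/2}$ has derivative~$-\frac12(u\D+\D u)$ at~$t=0$.
By Rellich's theorem~\cite[Chapter~VII]{Kato}, the slopes of the eigenvalue branches through~$c+\ell$ are the eigenvalues of the Hermitian form~$-(c+\ell)\int u|\cdot|^2$ on~$E_\ell$.
One of these slopes is positive.
\end{proof}

\subsection{Scalar curvature bounds}

\begin{thm}\label{thm:scalar-fails}
For every~$n\ge3$ and~$\ell\ge1$ there is~$u\in C^\infty(\sph^n)$ such that, for all small~$t>0$, we have~$R_{g_t}<n(n-1)<R_{g_{-t}}$ and~\eqref{eq:violation} holds.
\end{thm}

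\begin{proof}
Fix~$p\in\sph^n$, put~$z=\langle x,p\rangle$, and let~$Z_j\in\mathcal H_j$ be the zonal harmonic with~$Z_j(p)=1$.
We take~$f=Z_\ell$.
By the addition formula the~$Z_j$ define positive definite kernels, and a product of such kernels is positive definite.
Hence
\[
 f^2=\sum_{j=0}^\ell b_jZ_{2j},\qquad b_j\ge0,\quad b_0>0.
\]
The recurrence~$(2j+n-1)zZ_j=(j+n-1)Z_{j+1}+jZ_{j-1}$, applied twice, gives
\[
 \frac{\int z^2f^2}{\int f^2}=\frac{2\mu_\ell+n-3}{4\mu_\ell+(n+1)(n-3)}.
\]
Now~$Z_2=((n+1)z^2-1)/n$, and the mean value of~$Z_2^2$ is~$1/\dim\mathcal H_2=2/(n(n+3))$.
It follows that
\[
 \frac{b_1}{b_0}=\frac{(n+3)(n-1)\mu_\ell}{4\mu_\ell+(n+1)(n-3)}\ge n,
\]
because this quotient is nondecreasing in~$\mu_\ell$ and equals~$n$ at~$\mu_1=n$.

Since~$|df|^2=\mu_\ell f^2-\frac12\Delta f^2$, we obtain
\[
 d_f=\sum_{j=0}^\ell a_jZ_{2j},\qquad a_j=b_j\bigl[(\ell+n-1)(2\ell+n-1)-j(2j+n-1)\bigr]\ge0.
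\]
Here~$(\ell+n-1)(2\ell+n-1)\ge n(n+1)$, so~$a_1/a_0\ge n(1-1/n)=n-1$.
The even function
\[
 F=\sum_{j=0}^\ell\frac{a_j}{n-\mu_{2j}}Z_{2j}
\]
solves~$(n-\Delta)F=d_f$.
At~$\pm p$ all terms with~$j\ge1$ are nonpositive, and~$n-\mu_2=-(n+2)$.
Thus
\[
 F(\pm p)\le a_0\Bigl(\frac1n-\frac{n-1}{n+2}\Bigr)<0,
\]
where the last inequality uses~$n\ge3$.

Choose a smooth even function~$W>0$, concentrated near~$\pm p$, with~$\int WF<0$.
Being even,~$W$ is orthogonal to~$\mathcal H_1=\ker(n-\Delta)$, so we can solve~$(n-\Delta)u=W$.
By~\eqref{eq:curvatures},
\[
 R_{g_t}=n(n-1)-2(n-1)tW+O(t^2).
\]
Finally~$\int u\,d_f=\int WF<0$, and Lemma~\ref{lem:variation} applies.
\end{proof}

\subsection{Ricci curvature bounds}

\begin{thm}\label{thm:ricci-fails}
For every~$n\ge3$ there are~$u\in C^\infty(\sph^n)$ and~$\ell_0$ with the following property.
For each~$\ell\ge\ell_0$ and all sufficiently small~$t>0$, we have~$\Ric_{g_t}<(n-1)g_t$ and~$\Ric_{g_{-t}}>(n-1)g_{-t}$, and~\eqref{eq:violation} holds.
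\end{thm}

\begin{proof}
On~$\R^{n+1}$, with coordinates~$x_0,\dots,x_n$, let~$U(x)=|Mx|$, where~$M=\operatorname{diag}(\frac18,\frac18,1,\dots,1)$.
This function is convex and homogeneous of degree one.
On the sphere,~$A(U)$ is therefore the restriction of the Euclidean Hessian of~$U$.
It is nonnegative, and
\[
 \tr A(U)=\frac1{|Mx|}\Bigl(\tr M^2-\frac{|M^2x|^2}{|Mx|^2}\Bigr)>n-2.
\]
For~$u=U-\frac14$ we get
\[
 (n-2)A(u)+(\tr A(u))g_0>\Bigl(n-2-\frac{n-1}2\Bigr)g_0\ge0,
\]
and the Ricci inequalities follow from~\eqref{eq:curvatures}.

Put~$q=x_0^2+x_1^2$ and~$f_1+if_2=(x_0+ix_1)^\ell$.
Then
\[
 d_{f_1}+d_{f_2}=q^{\ell-1}\bigl(2\ell^2+(n-1)(2\ell+n-1)q\bigr).
\]
As~$\ell\to\infty$, the normalized densities concentrate on the circle~$\{q=1\}$, where~$u=-\frac18$.
For large~$\ell$, Lemma~\ref{lem:variation} thus applies to~$f_1$ or to~$f_2$.
\end{proof}

\section{Uniform comparison at high indices}\label{sec:uniform}

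Let~$\mathcal N(T,g)$ be the number of eigenvalues of~$\D_g$ in~$(0,T)$.
For a fixed smooth metric, Weyl's law states that
\begin{equation}\label{eq:weyl}
 \mathcal N(T,g)=\kappa_n\vol(\sph^n,g)\,T^n+o(T^n),
\end{equation}
with~$\kappa_n>0$ depending only on~$n$; see~\cite[Section~4.2]{QSW}.
We need a lower bound that is uniform on a noncompact family of metrics.
The first step extracts a limit which retains the round volume.

\begin{lemma}\label{lem:limit}
Let~$g_j\in[g_0]$ satisfy~$R_{g_j}\le n(n-1)$.
After pulling back by orientation-preserving M\"obius transformations and passing to a subsequence, we have~$g_j=\rho_j^2g_0$, where~$\rho_j\to\rho$ almost everywhere and~$v_0\le\int\rho^n\le\infty$.
\end{lemma}

\begin{proof}
In stereographic coordinates write~$g_j=w_j^{4/(n-2)}|dx|^2$.
In this proof all operators and integrals are Euclidean.
Since~$w_j$ tends to zero at infinity, a translation and a dilation arrange that~$w_j(0)=\max w_j=1$.
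Put~$q=2n/(n-2)$ and~$\alpha=n(n-2)/4$.
The curvature bound reads~$\Delta w_j\le\alpha w_j^{q-1}$.
Testing it with~$\chi^2w_j$, where~$\chi\in C_c^\infty(\R^n)$, gives
\begin{equation}\label{eq:caccioppoli}
 \int|d(\chi w_j)|^2\le\alpha\int\chi^2w_j^q+\int|d\chi|^2w_j^2 .
\end{equation}
A subsequence therefore converges weakly in~$H^1_{\rm loc}$ and almost everywhere to a function~$0\le w\le1$, which again satisfies~\eqref{eq:caccioppoli}.

The function~$w_j+\frac{n-2}8|x|^2$ is subharmonic.
So the mean of~$w_j$ over the ball~$|x|<r$ is at least~$1-\frac{n-2}8r^2$, and hence~$v=\int w^q>0$.
We must show that~$v\ge v_0$, and may assume~$v<\infty$.
Take~$\chi(x)=\chi_1(x/r)$, where~$0\le\chi_1\le1$ equals one on the unit ball.
By H\"older's inequality,
\[
 \int|d\chi|^2w^2\le\|d\chi_1\|_{L^n}^2\|w\|^2_{L^q(|x|>r)}\longrightarrow0\qquad\text{as }r\to\infty.
\]
The sharp Sobolev inequality~\cite{Talenti} bounds the left side of~\eqref{eq:caccioppoli}, for~$w$, from below by~$\alpha v_0^{2/n}\|\chi w\|_{L^q}^2$.
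In the limit we find~$v_0^{2/n}v^{1-2/n}\le v$.
\end{proof}

The second step is an approximation argument in the manner of Birman--Solomyak~\cite{BS}.

\begin{thm}\label{thm:uniform}
For every~$\eps>0$ there is~$k_*=k_*(n,\eps)$ such that
\[
 |\lambda_k(g)|\le(1+\eps)|\lambda_k(g_0)|
\]
whenever~$|k|\ge k_*$,~$g\in[g_0]$ and~$R_g\le n(n-1)$.
Consequently~$\sup_k\Theta_k<\infty$.
\end{thm}

\begin{proof}
The last assertion follows from the first, since~$\lambda_k(g)\le\lambda_{k_*}(g)$ for~$1\le k\le k_*$.
Suppose that the first is false.
Then there are admissible metrics~$g_j$ and indices~$i_j\to\infty$ with~$\lambda_{i_j}(g_j)>T_j:=(1+\eps)\lambda_{i_j}(g_0)$.
Thus~$\mathcal N(T_j,g_j)<i_j$, and~\eqref{eq:weyl} for~$g_0$ gives
\begin{equation}\label{eq:contradiction}
 \limsup_{j\to\infty}T_j^{-n}\mathcal N(T_j,g_j)\le(1+\eps)^{-n}\kappa_nv_0.
\end{equation}
We may assume the conclusion of Lemma~\ref{lem:limit}.

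For a bounded function~$a\ge0$, let~$K_a=a\D^{-1}a$, and let~$m(\tau,a)$ be the number of eigenvalues of~$K_a$ greater than~$\tau>0$.
If~$a$ is smooth and positive, then~$m(1/T,a)=\mathcal N(T,a^4g_0)$ by~\eqref{eq:covariance}.
Fix~$B>0$ and put
\[
 a_j=\min\{\rho_j,B\}^{1/2},\qquad a=\min\{\rho,B\}^{1/2}.
\]
Then~$a_j\to a$ in~$L^2$.
The operator~$K_{a_j}$ arises from~$K_{\sqrt{\rho_j}}$ by multiplying on both sides with a function bounded by one.
By min--max,~$\mathcal N(T_j,g_j)\ge m(1/T_j,a_j)$.

Fix~$\delta>0$ and a smooth function~$0<b\le B^{1/2}$.
Let~$\Pi$ be the spectral projection of~$\D$ onto~$[-T_j/\delta,T_j/\delta]$.
In the identity
\[
 K_{a_j}-K_b=(a_j-b)\D^{-1}a_j+b\D^{-1}(a_j-b),
\]
split~$\D^{-1}$ into~$\D^{-1}(1-\Pi)$ and~$\D^{-1}\Pi$.
The first part contributes a self-adjoint operator of norm at most~$2B\delta/T_j$.
For the second part, note that by homogeneity the squared lengths of an orthonormal basis of any round eigenspace sum to a constant.
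Also, by~\eqref{eq:levels} and~$n\ge3$, the round eigenvalues satisfy~$\sum_{|\lambda|\le r}\lambda^{-2}\le Cr^{n-2}$.
The squared Hilbert--Schmidt norm of the second contribution is therefore at most
\[
 CB\|a_j-b\|_{L^2}^2(T_j/\delta)^{n-2},\qquad C=C(n).
\]
So at most~$CB\|a_j-b\|_{L^2}^2(T_j/\delta)^n$ of its eigenvalues exceed~$\delta/T_j$ in absolute value.
Min--max now yields
\[
 m(1/T_j,a_j)\ge m\Bigl(\frac{1+(2B+1)\delta}{T_j},\,b\Bigr)-CB\|a_j-b\|_{L^2}^2(T_j/\delta)^n.
\]
Applying~\eqref{eq:weyl} to the fixed metric~$b^4g_0$, we obtain
\[
 \liminf_{j\to\infty}T_j^{-n}\mathcal N(T_j,g_j)\ge\frac{\kappa_n\int b^{2n}}{(1+(2B+1)\delta)^n}-CB\delta^{-n}\|a-b\|_{L^2}^2.
\]
Let first~$b\to a$ in~$L^2$, then~$\delta\to0$, and then~$B\to\infty$.
The right side tends to~$\kappa_n\int\rho^n\ge\kappa_nv_0$, contradicting~\eqref{eq:contradiction}.
\end{proof}

\part{Comparison under stronger curvature bounds}\label{part:stronger}

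\section{Comparison under a Schouten bound}\label{sec:schouten}

The M\"obius images of~$g_0$ are the metrics
\[
 \widehat g_y=\bigl(\sqrt{1+|y|^2}+\langle y,x\rangle\bigr)^{-2}g_0,\qquad y\in\R^{n+1}.
\]
They all have the round spectrum, so Theorem~\ref{thm:C} follows from Proposition~\ref{prop:order} and the next statement.

\begin{prop}\label{prop:domination}
Let~$g\in[g_0]$.
If~$P_g\le\frac12g$, then~$g\ge\widehat g_y$ for some~$y$.
If~$P_g\ge\frac12g$, then~$g\le\widehat g_y$ for some~$y$.
\end{prop}

\begin{proof}
Write~$g=\sigma^{-2}g_0$ with~$\sigma>0$.
Formula~\eqref{eq:G} becomes
\[
 \sigma G=\Lambda g_0-A(\sigma),\qquad\Lambda=\frac{1+\sigma^2+|d\sigma|^2}{2\sigma}.
\]
Suppose that~$G\ge0$, and let~$p$ be a maximum point of~$\Lambda$.
Then~$A(\sigma)\le\Lambda(p)g_0$ on the whole sphere.
Put
\[
 y=\grad\sigma(p)+(\sigma(p)-\Lambda(p))\,p,\qquad\theta(x)=\Lambda(p)+\langle y,x\rangle-\sigma(x).
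\]
The definition of~$\Lambda$ gives~$\Lambda(p)^2=1+|y|^2$.
The function~$\theta$ and its differential vanish at~$p$.
Since~$A$ annihilates linear functions,~$A(\theta)=\Lambda(p)g_0-A(\sigma)\ge0$.
Along a unit speed geodesic starting at~$p$ we thus have~$\theta''+\theta\ge0$, and
\[
 \theta(r)=\int_0^r\sin(r-t)\,(\theta''+\theta)(t)\,dt\ge0,\qquad0\le r\le\pi.
\]
Hence~$\theta\ge0$ everywhere, which means that~$g\ge\widehat g_y$.
If~$G\le0$, take a minimum point of~$\Lambda$ and reverse the inequalities.
\end{proof}

\begin{rmk}
Metrics with~$P_g<\frac12g$ correspond to horospherically convex hypersurfaces of hyperbolic space~\cite{EGM}.
In the hyperboloid model,~$\Lambda$ is the time coordinate of the hypersurface.
The proof selects the point of the hypersurface farthest from the origin.
\end{rmk}

\begin{cor}\label{cor:pinching}
Let~$g\in[g_0]$ satisfy~$a\le\sec_g\le b$.
Then~$(2b-a)g\ge\widehat g_y$ for some~$y$, and
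\[
 |\lambda_k(g)|\le\sqrt{2b-a}\;|\lambda_k(g_0)|\qquad\text{for all }k\ne0.
\]
If~$2a>b$, then also~$(2a-b)g\le\widehat g_{y'}$ for some~$y'$, and~$|\lambda_k(g)|\ge\sqrt{2a-b}\;|\lambda_k(g_0)|$.
\end{cor}

\begin{proof}
For~$g$-orthonormal vectors~$X,Y,Z$, formula~\eqref{eq:curvatures} gives
\[
 2P_g(X,X)=\sec_g(X,Y)+\sec_g(X,Z)-\sec_g(Y,Z)\in[2a-b,\,2b-a].
\]
The sphere has no metric of nonpositive curvature, so~$2b-a\ge b>0$.
The Schouten tensor is unchanged by constant rescaling, and we can apply Propositions~\ref{prop:domination} and~\ref{prop:order} to~$(2b-a)g$ and~$(2a-b)g$.
\end{proof}

\section{Comparison under a sectional curvature bound}\label{sec:sectional}

Let~$\Gamma$ be the cone of symmetric bilinear forms whose two smallest eigenvalues have nonnegative sum.
By~\eqref{eq:curvatures},~$\sec_g\le1$ means~$G\in\Gamma$, and~$\sec_g\ge1$ means~$-G\in\Gamma$.
Since~$n\ge3$, the eigenvalues of a form are determined by their pairwise sums.
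Hence nonzero elements of~$\Gamma$ have positive trace, and the elements of trace one form a compact set.

For~$\psi\in E_\ell$ we will write the first variation~$\int u|\psi|^2$ as the integral of~$A(u)$ against a tensor that is positive on~$\Gamma\setminus\{0\}$.

\subsection{A ladder of trace-free symmetric tensors}
Let~$\mathcal P_m$ be the space of real harmonic polynomials on~$\R^n$ that are homogeneous of degree~$m$, and put~$\pi_m=\dim\mathcal P_m$.
We use the Fischer product on polynomials, for which multiplication by~$y_i$ is adjoint to~$\p_i$.
The adjoint of~$\p_i:\mathcal P_{m+1}\to\mathcal P_m$ is then
\[
 \p_i^*=y_i-\frac{|y|^2}{2m+n-2}\,\p_i.
\]
Summing over repeated indices, we have on~$\mathcal P_m$
\begin{equation}\label{eq:algebra}
\begin{gathered}
 \p_j\p_j=0,\qquad\p_j^*\p_j=m,\qquad
 \p_j\p_j^*=\frac{(m+n-2)(2m+n)}{2m+n-2}=\frac{(m+1)\pi_{m+1}}{\pi_m},\\
 \p_j\p_i^*\p_j=\frac{n-2}{2m+n-4}\,\p_i\qquad(m\ge1).
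\end{gathered}
\end{equation}

Under the stabilizer~$O(n)$ of a point of the sphere,~$\mathcal H_\ell$ is isomorphic to~$\mathcal P_0\oplus\dots\oplus\mathcal P_\ell$~\cite[Chapter~IX]{Vilenkin}.
Fix an equivariant isometry and move it to the other points by~$O(n+1)$.
Each~$f\in\mathcal H_\ell$ then determines sections~$f_m$ of the bundles~$\mathcal P_m(T\sph^n)$,~$0\le m\le\ell$.
If~$f\ne0$, they have no common zero.
We scale the invariant norm of~$\mathcal H_\ell$ and choose signs so that~$f_0=f$.

Covariant differentiation at~$x$ along the~$i$th vector of an orthonormal frame corresponds to the infinitesimal rotation in the plane spanned by~$x$ and that vector.
This is a skew-adjoint operator on~$\mathcal H_\ell$, and it depends~$O(n)$-equivariantly on the vector.
The only equivariant maps~$\R^n\otimes\mathcal P_m\to\mathcal P_{m'}$ are the multiples of~$\p$ and~$\p^*$.
Therefore
\begin{equation}\label{eq:ladder}
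 \nabla_if_m=\omega_m\p_if_{m+1}-\omega_{m-1}\p_i^*f_{m-1}
\end{equation}
for real constants~$\omega_m$, where~$\omega_{-1}=\omega_\ell=0$.
Comparing the Casimir operators of~$O(n+1)$ and~$O(n)$ on~$\mathcal P_m$ gives
\[
 \mu_\ell-m(m+n-2)=\frac{(m+n-2)(2m+n)}{2m+n-2}\,\omega_m^2+m\,\omega_{m-1}^2 .
\]
By induction,
\[
 \omega_m^2=\frac{\nu_m}{2m+n},\qquad\nu_m=\mu_\ell-m(m+n-1)\qquad(0\le m\le\ell).
\]
These facts belong to the standard harmonic analysis of tensors on the sphere; compare~\cite{HT}.

With~$L_{ik}=y_i\p_k-y_k\p_i$, define for~$1\le m\le\ell$
\begin{equation}\label{eq:Q}
 Q^m_{ij}=\langle L_{ik}f_m,L_{jk}f_m\rangle=m|f_m|^2\delta_{ij}+(2m+n-4)\langle\p_if_m,\p_jf_m\rangle.
\end{equation}
The second expression follows from~$[\p_i,y_j]=\delta_{ij}$ and harmonicity.
If a form~$H$ is diagonal with entries~$H_i$, then
\begin{equation}\label{eq:Q-positive}
 \langle H,Q^m\rangle=\sum_{i<k}(H_i+H_k)|L_{ik}f_m|^2,
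\end{equation}
which is nonnegative for~$H\in\Gamma$.
This is the conformally flat case of the Weitzenb\"ock curvature term on symmetric tensors, whose sign is known to be governed by sectional curvature~\cite{HMS}.

\begin{prop}\label{prop:identity}
For~$f\in\mathcal H_\ell$ put
\[
 S(f)=\frac{n-2}4f^2g_0+\sum_{m=1}^\ell\frac{2m+n-2}{2m(m+n-2)\pi_m}\,Q^m.
\]
Then for every~$u\in C^\infty(\sph^n)$,
\[
 \int\langle A(u),S(f)\rangle=\Bigl(\mu_\ell+\frac{n(n-2)}4\Bigr)\int uf^2.
\]
\end{prop}

\begin{proof}
The formal adjoint of~$A$ is~$A^*=\diverg\diverg+\tr$.
Put
\[
 e_m=\frac{|f_m|^2}{\pi_m},\qquad J^m_i=\omega_m\langle\p_if_{m+1},f_m\rangle,
\]
with~$e_{\ell+1}=0$ and~$J^{-1}=J^\ell=0$.
Equations~\eqref{eq:algebra} and~\eqref{eq:ladder} give
\begin{align*}
 \grad|f_m|^2&=2(J^m-J^{m-1}),\\
 \diverg J^m&=\frac{(m+1)\pi_{m+1}}{2m+n}\,\nu_m(e_{m+1}-e_m)
 =\frac{(m+n-2)\pi_m}{2m+n-2}\,\nu_m(e_{m+1}-e_m),
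\end{align*}
and, for~$m\ge1$,
\[
 \nabla_j\langle\p_if_m,\p_jf_m\rangle=mJ_i^m-\frac{(n-2)+(m+n-3)(2m+n-2)}{2m+n-4}\,J_i^{m-1}.
\]
Inserting these in~\eqref{eq:Q}, we find
\[
 \diverg Q^m=(2m+n-2)\bigl(mJ^m-(m+n-2)J^{m-1}\bigr),\qquad\tr Q^m=2m(m+n-2)\pi_me_m.
\]
Hence
\begin{equation}\label{eq:three-term}
 \frac{A^*Q^m}{m(m+n-2)\pi_m}=2e_m+\nu_m(e_{m+1}-e_m)-\nu_{m-1}(e_m-e_{m-1}).
\end{equation}
Multiply~\eqref{eq:three-term} by~$h_m=m+\frac{n-2}2$ and sum over~$1\le m\le\ell$.
Since~$\nu_{m-1}-\nu_m=2h_m$ and~$\nu_\ell=0$, all terms cancel except
\[
 \nu_0(h_1e_0-h_0e_1)=\mu_\ell\Bigl(\frac n2e_0-\frac{n-2}2e_1\Bigr).
\]
Also~$A^*(f^2g_0)=2\diverg J^0+ne_0=2\mu_\ell(e_1-e_0)+ne_0$.
Adding~$\frac{n-2}4$ times this, we obtain
\[
 A^*S(f)=\Bigl(\mu_\ell+\frac{n(n-2)}4\Bigr)f^2.\qedhere
\]
\end{proof}

\subsection{Strict positivity for eigenspinors}
Choose a real basis~$\phi_1,\dots,\phi_{2N}$ of~$\mathscr K_1$ that is pointwise orthonormal for~$\re\langle\cdot,\cdot\rangle$.
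As in~\cite{Baer1996}, formula~\eqref{eq:gradient} implies
\[
 (\D-\tfrac12)^2(f\phi_a)=\bigl(\Delta f+(c-\tfrac12)^2f\bigr)\phi_a.
\]
Thus every~$\psi\in E_\ell$ can be written as~$\psi=\sum_af^a\phi_a$ with~$f^a\in\mathcal H_\ell$, and~$|\psi|^2=\sum_a(f^a)^2$.
Define
\[
 \mathcal S(\psi)=\Bigl(\mu_\ell+\frac{n(n-2)}4\Bigr)^{-1}\sum_aS(f^a).
\]
By Proposition~\ref{prop:identity},
\begin{equation}\label{eq:spinor-identity}
 \int u|\psi|^2=\int\langle A(u),\mathcal S(\psi)\rangle.
\end{equation}

\begin{lemma}\label{lem:strict}
There is~$\alpha_\ell>0$ such that~$\langle H,\mathcal S(\psi)(x)\rangle\ge\alpha_\ell\tr H$ for all~$x\in\sph^n$, all~$H\in\Gamma$ at~$x$, and all~$\psi\in E_\ell$ with~$\|\psi\|_{L^2}=1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Q-positive} the pairing is a sum of nonnegative terms.
By compactness it suffices to show that it does not vanish for~$H\ne0$.
Suppose that it does.
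Since~$\tr H>0$, the first term of~$S$ forces~$\psi(x)=0$.
Let~$m\ge1$ be the least index for which some~$f^a_m(x)$ is nonzero, and consider the spinor-valued polynomial
\[
 \Psi=\sum_af^a_m(x)\,\phi_a(x)\qquad\text{on }T_x\sph^n.
\]
By~\eqref{eq:ladder},~$\Psi$ is a nonzero multiple of the leading Taylor term of~$\psi$ at~$x$.
The equation~$\D\psi=(c+\ell)\psi$ therefore implies~$\gamma_i\p_i\Psi=0$, where~$\gamma_i$ denotes Clifford multiplication by the~$i$th basis vector.

Diagonalize~$H$ with~$H_1\le\dots\le H_n$.
Then~$H_2\ge0$ and~$H_n>0$, so~\eqref{eq:Q-positive} gives~$L_{in}\Psi=0$ for~$2\le i<n$.
These operators generate the rotations of~$y'=(y_2,\dots,y_n)$.
Hence~$\Psi=F(y_1,|y'|^2)$ for a polynomial~$F(y_1,r)$, and
\[
 \gamma_1\p_{y_1}F+2\gamma(y')\p_rF=0.
\]
The first term is even in~$y'$ and the second is odd, so both vanish.
Then~$\Psi$ is constant, which is impossible for~$m\ge1$.
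\end{proof}

\subsection{The comparison for pinched metrics}

\begin{lemma}\label{lem:gauge}
For every~$\eps>0$ there is~$\delta>0$ such that each~$g\in[g_0]$ with~$|\sec_g-1|\le\delta$ has a pullback~$e^{2u}g_0$, under an orientation-preserving M\"obius transformation, with~$|u|\le\eps$ and~$\int xe^{nu}=0$.
\end{lemma}

\begin{proof}
By Hersch's lemma~\cite{Hersch} we may assume that the volume measure of~$g$ has center of mass zero.
Corollary~\ref{cor:pinching} gives
\[
 (1+3\delta)^{-1}\widehat g_y\le g\le(1-3\delta)^{-1}\widehat g_{y'}.
\]
The metrics~$\widehat g_y$ and~$\widehat g_{y'}$ have the same volume, so the three volume measures differ by~$O(\delta)$ in total variation.
The centers of mass for~$\widehat g_y$ and~$\widehat g_{y'}$ are thus~$O(\delta)$.
The center of mass for~$\widehat g_y$ is continuous in~$y$, vanishes only at~$y=0$, and approaches the unit sphere as~$|y|\to\infty$.
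Hence~$y,y'\to0$ as~$\delta\to0$, uniformly in~$g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Constants in this proof depend only on~$n$ and~$L$.
Let~$g=e^{2u}g_0$ be normalized as in Lemma~\ref{lem:gauge}, with~$\eps$ small.
Put~$\tau=1$ if~$\sec_g\le1$ and~$\tau=-1$ if~$\sec_g\ge1$, so that~$\tau G\in\Gamma$.
Set
\[
 \mathcal M=\int\tau\tr G=\|\tr G\|_{L^1},\qquad\mathcal E=\int(u^2+|du|^2).
\]
By~\eqref{eq:G},
\begin{equation}\label{eq:quadratic}
 \|G-A(u)\|_{L^1}\le C\mathcal E.
\end{equation}

\emph{The quadratic error.}
Write~$u=u_0+u_1+u_2$, where~$u_0\in\mathcal H_0$,~$u_1\in\mathcal H_1$, and~$u_2$ is orthogonal to both spaces.
The condition~$\int xe^{nu}=0$ gives~$\|u_1\|_{H^1}\le C\|u\|_{L^2}^2$, so~$\|u_1\|^2_{H^1}\le C\eps^2\mathcal E$.
Since~$\mu_0<n<\mu_2$ and~$|u_2-u_0|\le C\eps$, we also have
\[
 \|u_0+u_2\|_{H^1}^2\le C\int(u_0-u_2)(n-\Delta)u\le C\eps\|\tr A(u)\|_{L^1}\le C\eps(\mathcal M+\mathcal E).
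\]
For small~$\eps$ it follows that
\begin{equation}\label{eq:absorb}
 \mathcal E\le C\eps\mathcal M.
\end{equation}

\emph{The eigenvalue.}
Let~$1\le k\le L$ belong to the level~$\ell$, and put~$\lambda=\lambda_k(g)$ and~$v=e^u-1$.
Proposition~\ref{prop:order}, applied to~$g$ and~$e^{\pm2\eps}g_0$, shows that~$|\lambda-c-\ell|\le\frac12$ for small~$\eps$.
Take a nonzero solution of~$(\D-\lambda)\xi=\lambda v\xi$, and write~$\xi=\psi+\psi'$ with~$\psi\in E_\ell$ and~$\psi'\perp E_\ell$.
The other round eigenvalues are at distance at least~$\frac12$ from~$\lambda$, so
\[
 \|\psi'\|_{L^2}\le2\lambda\|v\xi\|_{L^2}\le C\|v\|_{L^2}\|\psi\|_{L^2}+C\eps\|\psi'\|_{L^2}.
\]
Thus~$\psi\ne0$, and after normalizing~$\|\psi\|_{L^2}=1$ we have~$\|\psi'\|_{L^2}\le C\|u\|_{L^2}$.
Pairing the equation with~$\psi$ and using~\eqref{eq:spinor-identity} and~\eqref{eq:quadratic}, we get
\[
 \frac{c+\ell}\lambda-1=\int v\langle\xi,\psi\rangle=\int u|\psi|^2+O(\mathcal E)=\int\langle G,\mathcal S(\psi)\rangle+O(\mathcal E).
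\]
Lemma~\ref{lem:strict} and~\eqref{eq:absorb} now give, for small~$\eps$,
\[
 \tau\Bigl(\frac{\lambda_k(g_0)}{\lambda_k(g)}-1\Bigr)\ge(\alpha_\ell-C\eps)\mathcal M\ge\frac{\alpha_\ell}2\mathcal M.
\]
This proves both comparisons.
Equality forces~$\mathcal M=0$, hence~$G=0$ and~$\sec_g\equiv1$.
\end{proof}

\end{document}
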